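\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\intHom}{\mathscr{H}\!om}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zr}{\widetilde{\mathbb Z}}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gb}{\overline{\mathbb G}_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Deff}{\mathcal D_{\mathrm{mot}}^{\mathrm{eff}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

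\title{Cancellation for Berkovich motives via divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a short proof of Scholze's cancellation theorem: over any small arc-stack, and with integral coefficients, the Tate twist is fully faithful on effective Berkovich motives. The proof computes the cohomology of the projective line from the divisor sequence, using that the group of nonzero algebraic functions is contractible. It needs no transfers, no rigidity theorem and no symmetry of the Tate object.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Categories of motives are built in two stages. Descent and homotopy invariance give the effective motives, which are actual sheaves. Then the Tate twist is formally inverted. A cancellation theorem asserts that the second stage loses no information. Such a theorem was proved by Voevodsky \cite{Voevodsky} over perfect fields, and by Ayoub \cite{Ayoub} for rigid-analytic motives over a field. Scholze \cite{Scholze} proved it for his Berkovich motives, where it holds over an arbitrary base.

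The proofs that we know of follow a recipe of Voevodsky, which has been axiomatized by Bachmann \cite{Bachmann}. One describes motives by correspondences, builds a one-sided inverse to the twist by intersecting correspondences with the graph of $x\mapsto x^N$ for large $N$, and deduces from the symmetry of the Tate object that the inverse is two-sided. In \cite{Scholze}, the proof and its preparations occupy Sections 6 and 7 and a good part of Section 5. Torsion coefficients are handled by a rigidity theorem and by tilting, while rational coefficients require a theory of ball-invariant presheaves with transfer. Here we replace these arguments by one computation with divisors.

We first recall the statement. Let $X$ be a small arc-stack and $\B$ the closed unit disc. The $\infty$-category $\Deff(X)$ consists of the objects of $\mathcal D(X_{\mathrm{arc}},\Z)$ that are finitary and $\B$-invariant. If $L$ denotes the localization onto $\B$-invariant sheaves, then the tensor product and the Tate twist are given by
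\[
M\otimes_{\mathrm{mot}} N=L(M\otimes N),\qquad \Z(1)=L(\Z[\Gm]/\Z[1_{\Gm}])[-1].
\]
A map inverted by $L$ will be called a $\B$-equivalence.

\begin{theorem}[{Scholze, \cite[Theorem 7.1]{Scholze}}]\label{thm:cancellation} Let $X$ be a small arc-stack. Then $M\mapsto M\otimes_{\mathrm{mot}}\Z(1)$ is a fully faithful endofunctor of $\Deff(X)$.
\end{theorem}

The right adjoint of the twist by $\Z(1)[2]$ is the reduced cohomology of $\PP^1$, which we denote by $\Omega$. It commutes with $L$ on finitary sheaves. So we may compute with the naive tensor product, and with any convenient finitary model of the twist, provided that we work up to $\B$-equivalence. Over a nonarchimedean field, a model of $\Z(1)[1]$ is the sheaf $\Gb$ of units modulo $1$-units. In this way Theorem~\ref{thm:cancellation} reduces to the following result.

\begin{theorem}\label{thm:main} Let $C$ be an algebraically closed nonarchimedean Banach field, and let $M$ be any finitary sheaf of complexes over $C$. Then cup product with the class of $\cO(1)$ is a $\B$-equivalence
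\[
M\to \Omega(M\otimes \Gb[1]).
\]
\end{theorem}

To prove it, we view $\Omega$ as cohomology with compact support on $\A^1$, and tensor $M$ with the sequence of relative Cartier divisors
\[
0\to \cO^\times\to \cK^\times\to \Div\to 0.
\]
Each term is dealt with by a straight-line homotopy.
\begin{enumerate}
\item[{\rm (1)}] On each fibre, $\Div$ is a sum of skyscraper sheaves. It therefore contributes $M\otimes P$, where $P$ is the group of quotients of monic polynomials. The homotopy $tg+(1-t)$ contracts the part of $P$ of degree zero, leaving just $M$.
\item[{\rm (2)}] The term $\cK^\times$ contributes nothing. Indeed, if a nonzero algebraic function $g$ grows at most like $x^d$ at infinity, then $tg+(1-t)x^{d+1}$ is nonzero for all $t$.
\item[{\rm (3)}] The term $\cO^\times$ may be replaced by $\Gb$, as $tg+(1-t)$ contracts the $1$-units.
\end{enumerate}

\begin{remark} We take from \cite{Scholze} the construction of the objects in Theorem~\ref{thm:cancellation}, the general sheaf theory on which that construction rests, and the comparison with ordinary sheaves over $\mathbb C$. These inputs are stated in Section~\ref{sec:finitary}, and the original proof uses them as well. Everything else is proved here, apart from textbook facts on henselian rings and valued fields. In particular, we use nothing from \cite[Sections 6, 7]{Scholze}, and none of the cohomology computations of \cite[Section 5]{Scholze}. We do not even need to know that $\Gb$ is $\B$-invariant.
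\end{remark}

Several of the ideas have earlier sources. The reduction to geometric points and the model $\Gb$ are due to Scholze. Our proof that $\Gb$ is a model adapts the classical computation of $\Z(1)$ by Suslin and Voevodsky, see \cite[Lecture 4]{MVW}. The idea that spaces of rational maps are contractible goes back to Drinfeld, and was established in homological form by Gaitsgory \cite{Gaitsgory}, who used it to compare $G$-bundles with rationally trivialized $G$-bundles. Step (2) is an elementary instance of this idea for $G=\Gm$. Resolving an abelian sheaf by free ones is a standard device, which also appears in \cite[Section 8]{Scholze}. What seems to be new is that these ideas, applied \'etale locally on the line and with coefficients in $M$, prove cancellation.

\section{Finitary sheaves and effective motives}\label{sec:finitary}

This section fixes notation and states what we take from \cite{Scholze}. Sheaves of complexes are hypersheaves, tensor products are derived, and questions of size are settled by a cutoff cardinal. For a set or a sheaf of sets $S$, we put $\Zr[S]=\ker(\Z[S]\to \Z)$.

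\subsection{Finitary sheaves} By a \emph{test ring} we mean a strictly totally disconnected Banach ring. This is a uniform Banach ring $A$ whose Berkovich spectrum $\cM(A)$ is profinite and whose residue fields $K(a)$ are algebraically closed and non-discrete. Test rings form a basis of the arc-topology, on which it is subcanonical \cite[Section 3]{Scholze}. For example, the bounded product $\prod_a K(a)$ is a test ring covering $A$. A \emph{geometric point} is a test ring that is a field.

A clopen subset $W\subset \cM(A)$ corresponds to a direct factor $A_W$ of $A$. The uncompleted colimit $A_a=\colim_{W\ni a} A_W$ surjects onto $K(a)$, which is the completed colimit. An element that is nonzero at $a$ is invertible near $a$, and simple roots lift to a neighborhood of $a$ by Newton's method. So $A_a$ is the local ring of $A$ at $a$, and it is strictly henselian with residue field $K(a)$.

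A functor from test rings over $X$ to sets, abelian groups or $\mathcal D(\Z)$ is \emph{finitary} if it preserves finite products and (completed) filtered colimits. In that case $W\mapsto N(A_W)$ is a sheaf on $\cM(A)$ with stalks $N(K(a))$. Hence isomorphisms of finitary functors are detected on geometric points.

\begin{theorem}[Scholze]\label{thm:input}\leavevmode
\begin{enumerate}
\item[{\rm (i)}] Finitary functors are arc-hypersheaves.
\item[{\rm (ii)}] Pushforward along $\B^n_X\to X$ or $\PP^1_X\to X$ preserves finitary sheaves, and commutes with colimits of finitary sheaves.
\item[{\rm (iii)}] Let $A$ be a test ring and $N$ a finitary sheaf on $\PP^1_A$. Suppose that for every point $v$ of the Berkovich space $\PP^1_A$, the value of $N$ on the completed algebraic closure of $K(v)$ is zero. Then $R\Gamma(\PP^1_A,N)=0$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 4.1]{Scholze}. The other two parts come from the fact that the cohomology of a finitary sheaf is computed by taking Galois cohomology of the residue fields, and then cohomology on the Berkovich space \cite[Propositions 4.15, 4.16]{Scholze}. This gives (iii) for complexes that are bounded below, and then in general by Postnikov limits. It also bounds the cohomological dimension of the quasicompact quasiseparated maps in (ii), whence (ii); see \cite[Theorem 4.20, Lemma 5.3]{Scholze}.

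By (i), colimits, tensor products and free abelian groups of finitary sheaves are finitary, and are computed naively on geometric points. Indeed, it suffices to form them objectwise and sheafify for finite disjoint unions.

Let $j:Y'\to Y$ be an open immersion with closed complement $i$. For $N$ finitary on $Y'$, the extension by zero is $j_!N(R)=\colim_W N(R_W)$, where $W$ runs over the clopen subsets of $\cM(R)$ that map to $Y'$. It is finitary, as each $W$ is compact. For $N$ finitary on $Y$, the colimit of the split triangles $N(R_W)\to N(R)\to N(R_{\cM(R)\setminus W})$ is the excision triangle
\begin{equation}\label{eq:excision}
j_!j^\ast N\to N\to i_\ast i^\ast N.
\end{equation}
From now on $j$ is the inclusion $\A^1\subset \PP^1$, and $R\Gamma_c(\A^1_A,N)=R\Gamma(\PP^1_A,j_!N)$.

\subsection{Effective motives} The kernel of $L$ is the localizing $\otimes$-ideal of $\mathcal D(X_{\mathrm{arc}},\Z)$ generated by $\Zr[\B]$. We call its objects \emph{$\B$-acyclic}. Pullback along a map $X'\to X$ is restriction to a slice, so it commutes with internal Hom. It also commutes with $L$, as it preserves both $\B$-invariant and $\B$-acyclic objects.

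For finitary $N$, the localization is given by the Suslin complex
\begin{equation}\label{eq:suslin}
LN=\colim_{[n]\in \Delta^{\mathrm{op}}} \intHom(\Z[\Delta^n],N),\qquad \Delta^n\cong \B^n,
\end{equation}
see \cite[Proposition 5.6]{Scholze}. The reason is the usual one. Each term is $\B$-homotopy equivalent to $N$. The colimit is $\B$-invariant by the prism decomposition of $\Delta^n\times \B$, because $\intHom(\Z[\B],-)$ commutes with it by Theorem~\ref{thm:input}~(ii). In particular $LN$ is finitary, which is how $\otimes_{\mathrm{mot}}$ is defined. The object $\Z(1)$ lies in $\Deff(X)$ \cite[Proposition 5.12]{Scholze}, as is implicit in the statement of Theorem~\ref{thm:cancellation}. Over $\mathbb C$, finitary sheaves are ordinary sheaves on the space of complex points \cite[Theorem 4.14]{Scholze}, so there $\Z(1)\cong \Z$.

Put
\[
T=\Zr[\PP^1]\cong \Z[\PP^1]/\Z[\infty],\qquad \Omega=\intHom(T,-).
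\]
The standard cover of $\PP^1$ gives an exact sequence
\begin{equation}\label{eq:MV}
0\to \Zr[\Gm]\to \Zr[\A^1]\oplus \Zr[\A^1]\to T\to 0.
\end{equation}
The middle term is $\B$-acyclic, as scaling contracts $\A^1$. Thus $LT=\Z(1)[2]$.

\begin{lemma}\label{lem:omega} Let $N$ be a finitary sheaf over $X$. Then $\Omega N$ is finitary, its value on a test ring $A$ is $R\Gamma_c(\A^1_A,N)$, and $\Omega N\to \Omega LN$ is a $\B$-equivalence.
\end{lemma}

\begin{proof} The first two claims follow from Theorem~\ref{thm:input}~(ii) and \eqref{eq:excision}. Moreover, $\Omega$ commutes with internal Hom and with colimits of finitary sheaves. So \eqref{eq:suslin} identifies $\Omega N\to \Omega LN$ with $\Omega N\to L\Omega N$.
\end{proof}

\section{Contractible groups}

Until the end of the proof of Theorem~\ref{thm:main}, we work over an algebraically closed nonarchimedean Banach field $C$, and fix a finitary sheaf of complexes $M$ over $C$. The homotopies in the introduction do not respect the group structures. In this section we show that this does no harm.

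\begin{definition} A family $F$ consists of a finitary sheaf $F_A$ on $\A^1_A$ for every test ring $A$, and maps $F_A|_{\A^1_{A'}}\to F_{A'}$ for all $A\to A'$, compatible with composition. If $F$ is a family of abelian groups, $\Phi(F)$ is the arc-sheafification of the presheaf
\[
A\mapsto R\Gamma_c(\A^1_A,M\otimes F_A).
\]
\end{definition}

The transition maps of a family need not be isomorphisms, and $\Phi(F)$ need not be finitary. The functor $\Phi$ takes short exact sequences to exact triangles. By Theorem~\ref{thm:input}~(ii), it preserves filtered colimits, and takes a simplicial resolution of $F$ to a simplicial object with colimit $\Phi(F)$.

\begin{definition} A family $F$ of abelian groups is contractible if it is the union of subfamilies of sets $F_0\subset F_1\subset \ldots$ admitting maps
\[
h_t: F_{d,A}\to F_{d+1,A},\qquad t\in \B(A)=\{t\in A: |t|\leq 1\},
\]
natural in $(A,t)$, such that $h_1$ is the inclusion and $h_0$ is constant. Contractible presheaves of abelian groups on test rings are defined in the same way, with $F(A)$ in place of $F_A$.
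\end{definition}

When no filtration is mentioned, we take $F_d=F$ for all $d$.

\begin{lemma}\label{lem:contractible} If $F$ is a contractible family, then $\Phi(F)$ is $\B$-acyclic. If $F$ is a contractible presheaf, then its sheafification is $\B$-acyclic.
\end{lemma}

\begin{proof} We treat families; for presheaves, replace $\Phi$ by sheafification. The functor $E=\Zr[-]$ preserves filtered colimits and sends constant maps to zero. If $S$ is pointed, then $E(S)$ is the free abelian group on the pointed set $S$. So the bar construction is a simplicial resolution of $F$ with terms $E^nF$, $n\geq 1$. It is thus enough to show that
\[
L\Phi(E^nF)=\colim_d L\Phi(E^nF_d)
\]
vanishes, the colimit being taken in $\B$-invariant sheaves.

The maps $E^n(h_t)$ are additive. Together they form a map of families with components $E^nF_{d,A}\otimes \Z[\B(A)]\to E^nF_{d+1,A}$. As $R\Gamma_c$ commutes with direct sums, we obtain a map
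\[
\Phi(E^nF_d)\otimes \Z[\B]\to \Phi(E^nF_{d+1}).
\]
Its restriction to $1\in \B$ is the transition map, and its restriction to $0\in \B$ is zero. These restrictions become homotopic after applying $L$, so the colimit vanishes.
\end{proof}

\section{The Tate twist}

As a first application, we identify a finitary model of the Tate twist. For a test ring $A$, let
\[
\Gb(A)=A^\times/\{u: |u-1|<1\}.
\]
This functor is finitary, since units form an open subset and $|u-1|<1$ is an open condition. The tautological map $\Zr[\Gm]\to \Gb$ and the boundary map of \eqref{eq:MV} give a map
\[
c: T\to \Zr[\Gm][1]\to \Gb[1].
\]
As an element of the reduced part of $H^1(\PP^1_C,\Gb)$, it is the \v{C}ech class of the coordinate $x$ for the standard cover. Up to a sign, which will not matter, this is the class of $\cO(1)$.

For a nonzero ring $A$, let $P(A)$ be the multiplicative group of fractions $p/q$ of monic polynomials in $A[x]$. We also write $P$ for the associated arc-sheaf. The second assertion below is a form of \cite[Proposition 5.17]{Scholze}.

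\begin{proposition}\label{prop:twist} The map $\Z\to P$, $n\mapsto x^n$, and the map $c:T\to \Gb[1]$ are $\B$-equivalences.
\end{proposition}

\begin{proof} We have $P(A)=x^{\Z}\times P^0(A)$, where $P^0$ is defined by $\deg p=\deg q$. The presheaf $P^0$ is contracted by
\begin{equation}\label{eq:line}
h_t(g)=tg+(1-t),
\end{equation}
because $h_t(p/q)=(tp+(1-t)q)/q$. So Lemma~\ref{lem:contractible} gives the first assertion.

Let $P'(A)\subset P^0(A)$ consist of the fractions $p/q$ with $p(0),q(0)\in A^\times$. We claim that
\[
\Zr[A^\times]\to P'(A),\qquad \sum n_i[s_i]\mapsto \prod (x+s_i)^{n_i},
\]
becomes an isomorphism after sheafification. Consider the cover of $A$ by the bounded product $A'=\prod_a K(a)$. Every monic polynomial splits over $A'$, which gives surjectivity. If $\prod (x+s_i)=\prod(x+s'_i)$, then at each $a$ the $s'_i$ are a permutation of the $s_i$. Sorting the points $a$ according to this permutation splits $A'$ into finitely many factors, on each of which $\sum[s_i]=\sum[s'_i]$. This gives injectivity.

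The map $\Zr[\Gm]\to \Gb$ is thereby identified with the surjection $P'\to \Gb$, $g\mapsto g(0)$. Its kernel is defined by $|g(0)-1|<1$, and is stable under \eqref{eq:line}. So the kernel is $\B$-acyclic by Lemma~\ref{lem:contractible}, and $c$ is a $\B$-equivalence.
\end{proof}

\section{Divisors on the affine line}

We now construct the divisor sequence as a sequence of families, and compute $\Phi$ on its three terms.

\subsection{The divisor sequence} The families will come from \'etale sheaves on schemes. Let $A$ be a test ring and $\mathcal F$ a sheaf on the small \'etale site of $\Spec A[x]$. A test ring over $\A^1_A$ is a test ring $R$ over $A$ with an element $z\in R$. We regard $z$ as a map $\Spec R\to \Spec A[x]$, and set
\[
\mathcal F^{\mathrm{an}}(R,z)=\Gamma(\Spec R,z^{-1}\mathcal F).
\]

\begin{lemma}\label{lem:analytification} The functor $\mathcal F^{\mathrm{an}}$ is finitary. Its value on a geometric point is the stalk of $\mathcal F$ at that point.
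\end{lemma}

\begin{proof} The second claim, and the compatibility with finite products, are clear. The sheaf $W\mapsto \mathcal F^{\mathrm{an}}(R_W,z)$ on $\cM(R)$ has stalk $\Gamma(\Spec R_r,z^{-1}\mathcal F)$ at $r$. As $R_r$ is strictly henselian, this is the stalk of $\mathcal F$ at $\Spec K(r)$. Such stalks do not change under extensions of algebraically closed fields. So for any map $R\to R'$, the sheaf on $\cM(R')$ is the pullback of the sheaf on $\cM(R)$. Finally, $\cM$ takes filtered colimits to cofiltered limits, and the sections of a pulled back sheaf on a cofiltered limit of profinite sets are the colimit of the sections at the finite stages.
\end{proof}

In particular, $\mathcal F\mapsto \mathcal F^{\mathrm{an}}$ preserves colimits and finite limits, and we omit it from the notation. Let $\cO$ be the \'etale structure sheaf of $\Spec A[x]$, and let $\cK$ be obtained from $\cO$ by inverting all monic polynomials in $A[x]$. These are nonzerodivisors in $\cO$ by flatness. Letting $A$ vary, we get an exact sequence of families
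\begin{equation}\label{eq:divisor}
0\to \cO^\times\to \cK^\times\xrightarrow{\mathrm{div}} \Div\to 0,
\end{equation}
which defines $\Div$.

Every geometric point of $\A^1_A$ lies over some $a\in \cM(A)$, and the stalks at such points are described by Weierstrass preparation. Write $K=K(a)$, and let $\mathfrak m$ be the maximal ideal of $A_a$. For $b\in K$, call a monic polynomial over $A_a$ \emph{distinguished at $b$} if it reduces to a power of $x-b$. Let $P_b\subset P(A_a)$ be the group generated by these polynomials. By Hensel's lemma,
\begin{equation}\label{eq:hensel}
P(A_a)=\bigoplus_{b\in K} P_b.
\end{equation}

\begin{lemma}\label{lem:weierstrass} Let $\xi$ be a geometric point of the fibre $\Spec K[x]\subset \Spec A[x]$, and let $H=\cO_\xi$. Then $\cK_\xi$ is the local ring of $H$ at the prime ideal $\mathfrak mH$. Moreover, $\Div_\xi=0$ if $\xi$ is generic in the fibre, and $\mathrm{div}:P_b\to \Div_\xi$ is an isomorphism if $\xi$ lies over $b\in K$.
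\end{lemma}

\begin{proof} If $\xi$ is generic, then $\mathfrak mH$ is the maximal ideal of $H$ and monic polynomials are units, so there is nothing to prove. If $\xi$ lies over $b$, then $H/\mathfrak mH$ is a discrete valuation ring with uniformizer $x-b$. No monic polynomial lies in $\mathfrak mH$. So it suffices to show that for $g\in H\setminus \mathfrak mH$, the ideal $gH$ is generated by a unique polynomial distinguished at $b$.

We may assume that $g$ has order $n>0$ in $H/\mathfrak mH$. The ring $H/gH$ is the henselization of an $A_a$-algebra of finite type at an isolated point of its closed fibre. Over a henselian local ring, the local ring at such a point is finite \cite[18.5.11]{EGA}, and hence already henselian. So $H/gH$ is a finite $A_a$-module, and by Nakayama's lemma it is generated by $1,x,\ldots,x^{n-1}$. Thus $g$ divides a monic polynomial $p$ of degree $n$. Reducing modulo $\mathfrak m$, we see that $p$ is distinguished at $b$ and that $p/g$ is a unit. For uniqueness, note that $A_a[x]/(p)$ is finite and local, hence henselian, and so equals $H/pH$. Any other distinguished generator has degree $n$ and is divisible by $p$ in $A_a[x]$, so it equals $p$.
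\end{proof}

\subsection{The three terms}

\begin{proposition}\label{prop:div} Cup product with $\mathrm{div}(x)$ is a $\B$-equivalence $M\to \Phi(\Div)$.
\end{proposition}

\begin{proof} The divisor of a monic polynomial is supported on its zero locus, which stays away from infinity. So $\mathrm{div}$ maps $P(A)$ to $H^0_c(\A^1_A,\Div_A)$, and cup product gives natural maps
\[
M(A)\otimes P(A)\to R\Gamma_c(\A^1_A,M\otimes \Div_A).
\]
By Proposition~\ref{prop:twist}, it suffices to show that they induce an isomorphism $M\otimes P\cong \Phi(\Div)$ of sheaves. For this it is enough that, for every $a\in \cM(A)$, they become an isomorphism in the colimit over the rings $A_W$ with $a\in W$.

Now $\Div_{A_W}$ is the restriction of $\Div_A$, and the pushforward of $j_!(M\otimes \Div_A)$ from $\PP^1_A$ to $A$ is finitary by Theorem~\ref{thm:input}~(ii). So the colimit is the map
\[
M(K)\otimes P(A_a)\to R\Gamma_c(\A^1_K,M\otimes \Div_A|_{\A^1_K}),\qquad K=K(a).
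\]
The elements of $P_b$ give sections of $\Div_A|_{\A^1_K}$ supported at $b$. By Lemma~\ref{lem:weierstrass}, they identify this sheaf with the direct sum over $b\in K$ of the skyscraper sheaves $P_b$ at $b$. By \eqref{eq:excision} and Theorem~\ref{thm:input}~(ii), the target is therefore $\bigoplus_b M(K)\otimes P_b$, and the map is the isomorphism given by \eqref{eq:hensel}.
\end{proof}

\begin{proposition}\label{prop:functions} The family $\cK^\times$ is contractible. Hence $\Phi(\cK^\times)$ is $\B$-acyclic.
\end{proposition}

\begin{proof} Let $k$ be a field, $g$ an element of an algebraic extension of $k(x)$, and $d\geq 0$. We write $\deg g\leq d$ if $x^{-d}g$ is integral over the local ring of $\PP^1_k$ at $\infty$. Such $g$ form a $k$-vector space that increases with $d$, is stable under division by nonzero polynomials, and contains $x^d$ but not $x^{d+1}$.

Let $\cK_{\leq d}\subset \cK$ be the \'etale subsheaf whose sections over $V\to \Spec A[x]$ are those satisfying $\deg g\leq d$ at all generic points of all fibres of $V\to \Spec A$. It is a sheaf of $A$-modules, and the condition is preserved under any base change $A\to A'$. By Lemma~\ref{lem:bound} below, $\cK$ is the union of the $\cK_{\leq d}$. We let $F_d$ be the family $\cK^\times\cap \cK_{\leq d}$, and define on it
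\[
h_t(g)=tg+(1-t)x^{d+1}\in \cK_{\leq d+1}.
\]

It remains to see that $h_t(g)$ is a unit. By finitariness, this can be checked at a geometric point $\xi$ over some $a\in \cM(A)$. By Lemma~\ref{lem:weierstrass}, the ring $\cK_\xi$ is local, and its residue field is the algebraic extension $\mathrm{Frac}(H/\mathfrak mH)$ of $K(a)(x)$. The image $\bar g$ of $g$ in this field is nonzero and satisfies $\deg \bar g\leq d$. The image of $h_t(g)$ is
\[
t(a)\bar g+(1-t(a))x^{d+1}.
\]
If $t(a)=1$, this is $\bar g\neq 0$. If $t(a)\neq 1$, it is nonzero because $x^{d+1}$ does not have degree $\leq d$.
\end{proof}

The proof relied on the following uniform bound.

\begin{lemma}\label{lem:bound} Let $V=\Spec B$ be \'etale over $\Spec A[x]$. Then every $g\in \cK(V)$ lies in $\cK_{\leq d}(V)$ for some $d$.
\end{lemma}

\begin{proof} Multiplying by a monic polynomial, we may assume that $g\in B$. The assertion then makes sense for any ring $A$. As $B$ and $g$ are defined over a finitely generated subring, we may assume that $A$ is noetherian. By noetherian induction, it suffices to find a bound over some nonempty open subset of $\Spec A$ when $A$ is a domain.

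The generic fibre of $V\to \Spec A[x]$ is finite. So $g$ satisfies an equation $\sum e_ig^i=0$ with $e_i\in A[x]$ not all zero, say of degrees $\leq d$. Over a nonempty open subset of $\Spec A$, the equation stays nontrivial in every fibre. In such a fibre, let $e_n$ be the last nonzero coefficient. Then $y=x^{-d}g$ satisfies
\[
y^n+\sum_{i<n}\frac{e_i}{e_nx^{d(n-i)}}\,y^i=0,
\]
and all the coefficients are regular at $\infty$. So $\deg g\leq d$ there.
\end{proof}

A section $g\in \cO(R,z)$ has a value $g(z)\in R$. This gives a map of families $\cO^\times\to \Gb$, where $\Gb$ is regarded as a family by pullback to each $\A^1_A$.

\begin{proposition}\label{prop:units} The map $\Phi(\cO^\times)\to \Phi(\Gb)$ is a $\B$-equivalence.
\end{proposition}

\begin{proof} Let $U$ and $Q$ be the kernel and cokernel of $\cO^\times\to \Gb$. A section $g$ of $\cO$ is a unit as soon as $g(z)$ is a unit, as one sees on stalks. So $U$ consists of all sections of $\cO$ with $|g(z)-1|<1$. It is contracted by \eqref{eq:line}, and $\Phi(U)$ is $\B$-acyclic by Lemma~\ref{lem:contractible}.

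We claim that $\Phi(Q)=0$. By Theorem~\ref{thm:input}~(iii), it suffices to show that $Q_A(K')=0$ when $K'$ is the completed algebraic closure of $K(v)$, for a point $v$ of the Berkovich space $\A^1_A$. Let $\kappa\subset K(v)$ be the fraction field of the image of $A[x]$, which is dense in $K(v)$. The ring $\cO(K')$ is a strict henselization of $A[x]$, and its image in $K'$ is its residue field $\kappa^{\mathrm{sep}}$. The completion of a separably closed field with a nontrivial nonarchimedean absolute value is algebraically closed \cite[3.4.1]{BGR}. So $\kappa^{\mathrm{sep}}$ is dense in $K'$, and $\cO^\times(K')\to \Gb(K')$ is surjective.
\end{proof}

\section{The Cancellation Theorem}

It remains to assemble the three computations, and to pass to a general base.

\begin{proof}[Proof of Theorem~\ref{thm:main}] Consider the composite
\[
M\to \Phi(\Div)\to \Phi(\cO^\times)[1]\to \Phi(\Gb)[1]=\Omega(M\otimes \Gb[1]),
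\]
where the middle arrow is the boundary map of \eqref{eq:divisor} and the equality is Lemma~\ref{lem:omega}. The three arrows are $\B$-equivalences by Propositions~\ref{prop:div}, \ref{prop:functions} and \ref{prop:units}, respectively. The composite is cup product with the image of $\mathrm{div}(x)$ under
\[
H^0_c(\A^1_C,\Div)\to H^1_c(\A^1_C,\cO^\times)\to H^1_c(\A^1_C,\Gb).
\]
The section $\mathrm{div}(x)$ of $j_!\Div$ lifts to the section $x$ of $j_!\cK^\times$ over $\PP^1\setminus\{\infty\}$, and to the section $1$ over $\PP^1\setminus\{0\}$. So its image is the \v{C}ech class of $x^{\pm 1}$, which is $\pm c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancellation}] On $\Deff(X)$, the twist by $\Z(1)[2]$ is the functor $M\mapsto L(M\otimes T)$. The functor $\Omega$ preserves both finitary and $\B$-invariant sheaves, so it is right adjoint to this twist. We must therefore show that the unit
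\[
u_M: M\to \Omega L(M\otimes T)
\]
is an isomorphism for all $M\in \Deff(X)$. This is a map of finitary sheaves whose formation commutes with pullback, so we may assume that $X$ is a geometric point $C$. If $C$ is archimedean, then $C=\mathbb C$ and $\Z(1)\cong \Z$, and the claim is clear.

If $C$ is nonarchimedean, then Proposition~\ref{prop:twist} identifies $u_M$ with the composite
\[
M\to \Omega(M\otimes \Gb[1])\to \Omega L(M\otimes \Gb[1]),
\]
whose first arrow is cup product with $c$. Both arrows are $\B$-equivalences, by Theorem~\ref{thm:main} and Lemma~\ref{lem:omega}. So $u_M$ is a $\B$-equivalence between $\B$-invariant sheaves, and hence an isomorphism.
\end{proof}

\end{document}
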